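\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathscr H}
\newcommand{\W}{\mathbf W}
\newcommand{\De}{\mathrm d}
\newcommand{\sfd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[A short dual proof of entropic stability and Sinkhorn convergence]{A short dual proof of the stability of entropic plans and of the exponential convergence of Sinkhorn's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiarini, Conforti, Greco and Tamanini proved that semiconcavity of an entropic potential gives a stability bound for optimal plans. They deduced that semiconcavity along Sinkhorn's algorithm, together with Talagrand's inequality, forces exponential convergence. We give a short, self-contained proof of both theorems. By Jensen's inequality, the differences of the potentials of two plans yield an admissible pair for the Kantorovich dual problem, and the value of this pair is the entropy to be bounded. No competitor plan is constructed and optimality is never used. The hypothesis of differentiability under the integral sign disappears, the two cases of the convergence theorem follow from a single recursion, and the contraction factor improves for large regularization.
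\end{abstract}

\maketitle
\subsection*{Mathematics Subject Classification (2020)}
49Q22, 60E15, 90C25

\section{Introduction}

Let $\rho$ and $\nu$ be probability measures on Polish spaces $\cX$ and $\cY$, let $c\colon\cX\times\cY\to\R$ be a Borel cost, and let $\eps>0$. Entropic optimal transport is the problem
\begin{equation}\label{EOT}\tag{EOT}
\inf_{\pi\in\Pi(\rho,\nu)}\int c\,\De\pi+\eps\,\Ent(\pi|\rho\otimes\nu),
\end{equation}
where $\Pi(\rho,\nu)$ is the set of couplings and $\Ent$ is the relative entropy. One wants to know how the optimizer reacts to a change of $\nu$, and how fast Sinkhorn's algorithm approaches it. Chiarini, Conforti, Greco and Tamanini \cite{CCGT} answered both questions under a semiconcavity condition, allowing unbounded costs and marginals. This note derives their two main theorems from Jensen's inequality. We fix the notation first, then state the results and compare the proofs.

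\subsection{Background on entropic plans and Sinkhorn's algorithm}

For a measurable $\varphi\colon\cX\to\R$ put
\[
\varphi^c(y)=\eps\log\int e^{-(c(x,y)+\varphi(x))/\eps}\rho(\De x),
\qquad
P^\varphi_y(\De x)=e^{-(c(x,y)+\varphi(x)+\varphi^c(y))/\eps}\rho(\De x).
\]
Wherever $\varphi^c(y)$ is finite, $P^\varphi_y$ is a probability measure equivalent to $\rho$. If $\mu$ is a probability measure on $\cY$ and $\varphi^c$ is finite $\mu$-a.e., we write
\[
\pi[\varphi,\mu](\De x,\De y)=P^\varphi_y(\De x)\,\mu(\De y).
\]
This measure has second marginal $\mu$. We call it an \emph{entropic plan} if its first marginal is $\rho$.

As in \cite{CCGT}, we work in the situation where the optimizer $\pi^\nu$ of \eqref{EOT} has a density $e^{-(c+\varphi^\nu\oplus\psi^\nu)/\eps}$ with respect to $\rho\otimes\nu$; see \cite[Theorem 4.2]{Nutz} for sufficient conditions. Here $(\varphi\oplus\psi)(x,y)=\varphi(x)+\psi(y)$. The marginal constraints allow us to take $\varphi^\nu$ real-valued and $\psi^\nu=(\varphi^\nu)^c$. Thus $\pi^\nu=\pi[\varphi^\nu,\nu]$ is an entropic plan, and this is all we shall use about it. We assume no integrability of the cost or of the potentials.

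Sinkhorn's algorithm starts from a real-valued $\varphi^0$ such that $(\varphi^0)^c$ is finite $\nu$-a.e., and for $n\ge0$ it sets
\[
\psi^n=(\varphi^n)^c,\qquad
\varphi^{n+1}(x)=\eps\log\int e^{-(c(x,y)+\psi^n(y))/\eps}\nu(\De y).
\]
For $m\in\{n,n+1\}$, let $\pi^{m,n}$ be the measure with density $e^{-(c+\varphi^m\oplus\psi^n)/\eps}$ with respect to $\rho\otimes\nu$. The marginals of $\pi^{n,n}$ are $(\rho^{n,n},\nu)$ and those of $\pi^{n+1,n}$ are $(\rho,\nu^{n+1,n})$, where
\[
\rho^{n,n}=e^{(\varphi^{n+1}-\varphi^n)/\eps}\rho,\qquad
\nu^{n+1,n}=e^{(\psi^{n+1}-\psi^n)/\eps}\nu .
\]
By induction all these measures have mass one and all the potentials are finite a.e. We change $\varphi^n$ on a $\rho$-null set to make it real-valued. For $n\ge1$ the definitions give
\begin{equation}\label{eq:plans}
\pi^{n,n-1}=\pi[\varphi^n,\nu^{n,n-1}],\qquad \pi^{n,n}=\pi[\varphi^n,\nu].
\end{equation}

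\subsection{Stability of entropic plans}

From now on $\cY$ is a connected Riemannian manifold without boundary, with distance $\sfd$ and quadratic Wasserstein distance $\W_2$. Like the proof in \cite{CCGT}, ours takes any two points to be joined by a minimizing geodesic. Given $\Lambda>0$, a differentiable function $u\colon\cY\to\R$ is \emph{$\Lambda$-semiconcave} if
\begin{equation}\label{eq:sc}
u(y)-u(z)\le\langle\nabla u(z),\dot\gamma_0\rangle+\frac\Lambda2\,\sfd^2(y,z)
\end{equation}
for all $y,z$ and every minimizing geodesic $(\gamma_t)_{t\in[0,1]}$ from $z$ to $y$. On an open subset of $\R^d$, convex or not, one may instead require \eqref{eq:sc} with $\dot\gamma_0=y-z$ and the Euclidean distance; the proofs are the same. The hypothesis on a potential $\varphi$ is
\begin{equation}\label{S}\tag{$\mathrm S_\Lambda$}
y\mapsto c(x,y)+\varphi^c(y)\quad\text{is $\Lambda$-semiconcave for every }x\in\supp\rho .
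\end{equation}
In particular, $\varphi^c$ is then finite everywhere.

\begin{theorem}[Stability]\label{thm:stab}
Let $\pi^\nu=\pi[\varphi^\nu,\nu]$ and $\pi^\mu=\pi[\varphi^\mu,\mu]$ be entropic plans, for instance the optimizers of \eqref{EOT} for $(\rho,\nu)$ and $(\rho,\mu)$. If $\varphi^\nu$ satisfies \eqref{S}, then
\begin{equation}\label{eq:cond}
\Ent\big(\pi^\mu\,\big|\,\pi[\varphi^\nu,\mu]\big)\le\frac{\Lambda}{2\eps}\,\W_2^2(\mu,\nu),
\end{equation}
and consequently
\begin{equation}\label{eq:stab}
\Ent(\pi^\mu|\pi^\nu)\le\Ent(\mu|\nu)+\frac{\Lambda}{2\eps}\,\W_2^2(\mu,\nu).
\end{equation}
\end{theorem}

Inequality \eqref{eq:stab} is the stability theorem of \cite[\S1.2]{CCGT}. There it is also assumed that $\psi^\nu$ can be differentiated under the integral sign, which we do not need. Inequality \eqref{eq:cond} holds even if $\mu$ and $\nu$ are mutually singular.

Here is the idea, for $\eps=1$. Let $f=\varphi^\nu-\varphi^\mu$ and $g=\psi^\nu-\psi^\mu$. Jensen's inequality gives
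\[
g(y)+\int f\,\De P^{\varphi^\nu}_z\le\frac\Lambda2\,\sfd^2(y,z).
\]
Integrate over a coupling of $\mu$ and $\nu$. The left side becomes $\int g\,\De\mu+\int f\,\De\rho$, which is exactly the entropy in \eqref{eq:cond}.

\subsubsection*{Literature review: stability}
The proof in \cite{CCGT} is primal. It bounds the entropy between two conditional laws of $\pi^\nu$. It then invokes \cite[Theorem 2.1(b)]{Nutz} to identify $\pi^\mu$ as the minimizer of $\Ent(\cdot|\pi^\nu)$ over $\Pi(\rho,\mu)$, glues a competitor in the manner of \cite{EN}, and estimates the competitor by disintegration and convexity of the entropy. For the quadratic cost on $\R^d$, Greco and Tamanini \cite{GT} gave a second proof by stochastic calculus along Schr\"odinger bridges. They also extract a bound on conditional entropies, under hypotheses that include $\mu\ll\nu$. Del Moral \cite{DM} obtains related estimates from logarithmic Sobolev and Lipschitz-type conditions on the transition kernels; see also the survey \cite{DMJ}.

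We keep one idea from \cite{CCGT}: the linear term in \eqref{eq:sc} averages to zero under the conditional law. Lemma~\ref{lem:harnack} below is the dual form of their bound between conditional laws, except that the vanishing of this average is now proved rather than assumed. For diffusion semigroups, estimates of this shape are called log-Harnack inequalities, and integrating them over a coupling to bound an entropy is classical \cite{BGL01,RW,BGL15}. Our observation is that the test function $\varphi^\nu-\varphi^\mu$ captures the whole of \eqref{eq:cond}. The variational characterization, the gluing and the convexity of the entropy then become unnecessary.

\subsection{Exponential convergence of Sinkhorn's algorithm}

A probability measure $\eta$ on $\cY$ satisfies Talagrand's inequality $\mathrm{TI}(\tau)$ if $\W_2^2(\mu,\eta)\le2\tau\Ent(\mu|\eta)$ for every probability measure $\mu$.

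\begin{theorem}[Exponential convergence]\label{thm:sink}
Let $N\ge2$ and $\Lambda,\tau\in(0,\infty)$. Suppose that $\varphi^n$ satisfies \eqref{S} for all $n\ge N-1$, and set
\[
\theta=\frac{\tau\Lambda}{\eps+\tau\Lambda}.
\]
\begin{enumerate}
\item[(i)] If $\nu$ satisfies $\mathrm{TI}(\tau)$, then for all $n\ge N-1$
\[
\Ent(\pi^\nu|\pi^{n+1,n+1})\le\Ent(\pi^\nu|\pi^{n+1,n})\le\theta^{\,n-N+2}\,\Ent(\pi^\nu|\pi^{0,0}).
\]
\item[(ii)] If $\nu^{n,n-1}$ satisfies $\mathrm{TI}(\tau)$ for all $n\ge N$, then for all $n\ge N$
\[
\Ent(\pi^\nu|\pi^{n+1,n+1})\le\Ent(\pi^\nu|\pi^{n+1,n})\le\theta^{\,n-N+1}\,\Ent(\pi^\nu|\pi^{0,0}).
\]
\end{enumerate}
\end{theorem}

This is the convergence theorem of \cite[\S1.3]{CCGT}, where part (i) is stated with the larger factor $\max\{\theta,1/2\}$.

That paper also treats other moduli of semiconcavity. Let $\omega\colon\cY\times\cY\to[0,\infty)$ be Borel, and let $\W_\omega(\mu,\nu)$ be the infimum of $\int\omega\,\De\sigma$ over $\sigma\in\Pi(\mu,\nu)$.

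\begin{theorem}[General moduli]\label{thm:omega}
Replace $\sfd^2$ by $\omega$ in \eqref{eq:sc}, and $\W_2^2$ by $\W_\omega$ in Theorem~\ref{thm:stab} and in $\mathrm{TI}(\tau)$. Suppose that each potential $\varphi$ on which \eqref{S} is imposed also satisfies
\begin{equation}\label{eq:D}
\int\nabla_z\big(c(x,z)+\varphi^c(z)\big)\,P^\varphi_z(\De x)=0\qquad\text{for $\nu$-a.e.\ }z.
\end{equation}
Then Theorems~\ref{thm:stab} and~\ref{thm:sink}(ii) remain valid, and so does Theorem~\ref{thm:sink}(i) if $\omega$ is symmetric. Condition \eqref{eq:D} is automatic if, for each $z$, $\omega(y,z)=o(\sfd(y,z))$ as $y\to z$.
\end{theorem}

Condition \eqref{eq:D} is the differentiation formula that \cite{CCGT} requires of $\psi^\nu$ and, in \S2.1 there, of the iterates. Symmetry of $\omega$ is not written in their version of (i). However, their argument also exchanges the two entries of $\W_\omega$, and all their examples are symmetric. We make no claim about (i) for asymmetric $\omega$.

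\subsection{An example of application}

The semiconcavity estimates behind the examples of \cite[\S1.4]{CCGT} can be inserted in these theorems as they stand, and we do not revisit them. For illustration, let $c(x,y)=|x-y|^2/2$ on $\R^d$ and let $\rho$ be supported in a ball of radius $r$. The Hessian of $y\mapsto c(x,y)+\psi^n(y)$ is $\eps^{-1}$ times the covariance matrix of $P^{\varphi^n}_y$, so \eqref{S} holds with $\Lambda=r^2/\eps$. If $\nu$ satisfies $\mathrm{TI}(\tau)$, Theorem~\ref{thm:sink}(i) gives the factor $\tau r^2/(\eps^2+\tau r^2)$ for every $\eps>0$.

\subsection{Literature review: Sinkhorn's algorithm}

Exponential rates in unbounded settings were obtained in \cite{CDG,Eck} before \cite{CCGT}. The scheme of \cite{CCGT}, which combines a stability bound with the decrease of entropy along the iteration, is also used in \cite{DM} and, for martingale transport, in \cite{KRW}. We follow it too. The entropy relations \eqref{eq:steps} and \eqref{eq:proj} below are standard \cite{Csi,Nutz,DM}, and the symmetrized entropy of the marginals already plays a role in \cite{GN}.

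The saving comes from using \eqref{eq:cond} instead of \eqref{eq:stab}. It bounds $\Ent(\pi^\nu|\pi^{n,n})$ by a transport cost alone. In \cite{CCGT} there is an extra term $\Ent(\nu|\nu^{n+1,n})$, which is controlled by a further monotonicity inequality and causes the loss in (i). Without it, one recursion proves both (i) and (ii). We also never need to know that Sinkhorn plans solve a minimization problem.

\section{Proofs}

\subsection{Preliminaries}

Dividing $c$, $\Lambda$ and all the potentials by $\eps$, we may assume that $\eps=1$.

Let $\pi\ll R$ be probability measures on $\cX\times\cY$, with marginals $\alpha$ and $\beta$ respectively on one of the two factors. Let $R'=\frac{\De\alpha}{\De\beta}R$, that is, $R$ rescaled to have marginal $\alpha$ on that factor. Then
\begin{equation}\label{eq:split}
\Ent(\pi|R)=\Ent(\alpha|\beta)+\Ent(\pi|R')\ge\Ent(\alpha|\beta).
\end{equation}
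To see this, take logarithms in $\frac{\De\pi}{\De R}=\frac{\De\alpha}{\De\beta}\frac{\De\pi}{\De R'}$ and integrate against $\pi$. Both logarithms on the right have integrable negative part, so the identity holds in $[0,\infty]$.

\subsection{Proof of the main results}

\begin{lemma}\label{lem:harnack}
Let $\varphi$ satisfy \eqref{S} and write $P_y=P^\varphi_y$. For every bounded measurable $h\colon\cX\to\R$ and all $y,z\in\cY$,
\[
\int h\,\De P_z\le\log\int e^h\,\De P_y+\frac\Lambda2\,\sfd^2(y,z).
\]
\end{lemma}

\begin{proof}
Fix $z$. For $v\in T_z\cY$ let $\xi_v(x)=\langle\nabla_z(c(x,z)+\varphi^c(z)),v\rangle$. If $v$ is the initial velocity of a minimizing geodesic from $z$ to $y$, then \eqref{S} says that $\De P_y/\De P_z\ge\exp(-\xi_v-\frac\Lambda2\sfd^2(y,z))$. Hence
\begin{equation}\label{eq:key}
\log\int e^{h-\xi_v}\,\De P_z\le\log\int e^h\,\De P_y+\frac\Lambda2\,\sfd^2(y,z).
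\end{equation}
The lemma follows from Jensen's inequality once we know that $\xi_v$ has mean zero under $P_z$.

For this, apply \eqref{eq:key} with $h=0$ and $y=\exp_z(tv)$, where $t$ is small and of either sign:
\begin{equation}\label{eq:mgf}
\log\int e^{-t\xi_v}\,\De P_z\le\frac\Lambda2\,t^2|v|^2 .
\end{equation}
Thus $\xi_v$ is integrable, and Jensen's inequality gives $-t\int\xi_v\,\De P_z\le\frac\Lambda2t^2|v|^2$. Dividing by $|t|$ and letting $t\to0^\pm$, we get $\int\xi_v\,\De P_z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $P_y=P^{\varphi^\nu}_y$ and $h^*(y)=-\log\int e^h\,\De P_y$. For bounded $h$, Lemma~\ref{lem:harnack} reads
\[
\int h\,\De P_z+h^*(y)\le\frac\Lambda2\,\sfd^2(y,z).
\]
Integrate this over an arbitrary coupling of $\mu(\De y)$ and $\nu(\De z)$. Since $\pi^\nu$ and $\pi^\mu$ both have first marginal $\rho$, we obtain
\begin{equation}\label{eq:dual}
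\int h\oplus h^*\,\De\pi^\mu=\int h\,\De\rho+\int h^*\,\De\mu\le\frac\Lambda2\,\W_2^2(\mu,\nu).
\end{equation}
Now let $f=\varphi^\nu-\varphi^\mu$. Then $f^*=(\varphi^\nu)^c-(\varphi^\mu)^c$ is finite $\mu$-a.e., and $\pi^\mu=e^{f\oplus f^*}\pi[\varphi^\nu,\mu]$. So the entropy in \eqref{eq:cond} equals $\int f\oplus f^*\,\De\pi^\mu$. If $f$ is bounded, \eqref{eq:cond} is just \eqref{eq:dual} with $h=f$.

In general, take $h=f_k=(-k)\vee f\wedge k$ in \eqref{eq:dual}. Since $e^{f_k}\le1+e^f$, dominated convergence gives $f_k^*\to f^*$ $\mu$-a.e. Since $f_k(x')-f_k(x)\le(f(x')-f(x))^+$,
\[
e^{-f_k(x)-f_k^*(y)}=\int e^{f_k(x')-f_k(x)}P_y(\De x')\le1+e^{-f(x)-f^*(y)}.
\]
Thus $f_k\oplus f_k^*\ge-e^{-(f\oplus f^*)}$, and this lower bound has $\pi^\mu$-integral $-1$. Fatou's lemma yields \eqref{eq:cond}.

For \eqref{eq:stab} we may assume $\mu\ll\nu$. Apply \eqref{eq:split} to the second marginals of $\pi=\pi^\mu$ and $R=\pi^\nu$, for which $R'=\pi[\varphi^\nu,\mu]$, and use \eqref{eq:cond}.
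\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
Let $a_n=\Ent(\pi^\nu|\pi^{n,n})$ and fix $n\ge1$. Each half-step of the algorithm rescales one marginal, so \eqref{eq:split} gives
\begin{equation}\label{eq:steps}
\begin{aligned}
a_{n-1}&=\Ent(\rho|\rho^{n-1,n-1})+\Ent(\pi^\nu|\pi^{n,n-1}),\\
\Ent(\pi^\nu|\pi^{n,n-1})&=\Ent(\nu|\nu^{n,n-1})+a_n .
\end{aligned}
\end{equation}
Applied to the pair $\pi^{n,n-1},\pi^{n-1,n-1}$ on each factor in turn, it also gives
\begin{equation}\label{eq:proj}
\Ent(\rho|\rho^{n-1,n-1})=\Ent(\pi^{n,n-1}|\pi^{n-1,n-1})\ge\Ent(\nu^{n,n-1}|\nu).
\end{equation}
Therefore $a_n\le\Ent(\pi^\nu|\pi^{n,n-1})\le a_{n-1}$, and
\[
a_n+J_n\le a_{n-1},\qquad\text{where }J_n=\Ent(\nu|\nu^{n,n-1})+\Ent(\nu^{n,n-1}|\nu).
\]

Now let $n\ge N-1$ in case (i), and $n\ge N$ in case (ii). By \eqref{eq:plans}, $\pi^{n,n-1}$ is an entropic plan with potential $\varphi^n$. Apply \eqref{eq:cond} with $\pi^{n,n-1}$ in the role of $\pi^\nu$ and with $\pi^\nu$ in the role of $\pi^\mu$. Then use Talagrand's inequality for whichever of $\nu$ and $\nu^{n,n-1}$ satisfies it:
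\begin{equation}\label{eq:PL}
a_n=\Ent\big(\pi^\nu\,\big|\,\pi[\varphi^n,\nu]\big)\le\frac\Lambda2\,\W_2^2(\nu,\nu^{n,n-1})\le\tau\Lambda\,J_n .
\end{equation}
Hence $\big(1+\frac1{\tau\Lambda}\big)a_n\le a_{n-1}$, that is, $a_n\le\theta a_{n-1}$. As $(a_n)$ is non-increasing, we get $a_n\le\theta^{n-N+2}a_0$ in case (i) and $a_n\le\theta^{n-N+1}a_0$ in case (ii). We conclude with $a_{n+1}\le\Ent(\pi^\nu|\pi^{n+1,n})\le a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Replace $\sfd^2$ by $\omega$ and $\W_2^2$ by $\W_\omega$ in the three proofs above. The form of $\sfd^2$ was used in only two places.

The first is \eqref{eq:mgf}, which served to show that $\xi_v$ has mean zero. If $\omega(y,z)=o(\sfd(y,z))$, its right side is $o(t)$ and the argument is unchanged. Otherwise the zero mean is hypothesis \eqref{eq:D}, and Lemma~\ref{lem:harnack} holds for all $y$ and $\nu$-a.e.\ $z$. This suffices, because $z$ is only integrated against $\nu$ or against $\nu^{n,n-1}\ll\nu$.

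The second is the last inequality of \eqref{eq:PL} in case (i), where the two measures are exchanged. This is allowed when $\omega$ is symmetric.
\end{proof}

\end{document}
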